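\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\sl #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathcal{L}}

\title{\bf On Extremal Metrics and Fixed Point Blow-ups\\ of Toric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that blowing up torus-fixed points does not always lead to an
extremal K\"ahler metric. In every dimension $d\ge 3$ we construct a smooth
projective toric variety such that {\bf no} iterated blow-up at fixed points
has an extremal metric in {\bf any} K\"ahler class. The bound on $d$ is
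sharp. The reason is that all moment polytopes of all these blow-ups are
nearly homothetic. We also draw consequences for slope stability and for the
Khovanskii--Teissier inequality.
\end{abstract}

\section{Introduction}

A problem usually attributed to Donaldson asks whether every compact K\"ahler
manifold acquires a constant scalar curvature metric after enough points are
blown up. If a torus action is to be preserved, the centers must be fixed
points, and the metrics to look for are Calabi's extremal metrics. The subject
of this paper is the resulting equivariant problem.

\medskip
\noindent{\bf Question:} {\sl Can every smooth projective toric variety be
turned, by successive blow-ups at torus-fixed points, into a manifold with an
extremal metric in some K\"ahler class?}

\medskip
\noindent The answer is no. We write $X^T$ for the finite set of torus-fixed
points of a toric variety $X$.

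\begin{theorem}\label{main}
For every $d\ge3$ there is a smooth projective toric variety $X$ of dimension
$d$ with the following property. If $Y$ is a smooth projective toric variety
containing $X\setminus X^T$ as an invariant open subset, then no K\"ahler
class of $Y$ contains an extremal metric. In particular, this holds for every
$Y$ obtained from $X$ by successive blow-ups at fixed points.
\end{theorem}

The theorem fails for $d=2$, since Wang and Zhou \cite{WZ} showed that every
toric surface has an extremal class. In any dimension, Arezzo, Pacard and
Singer \cite{APS} showed that a toric manifold with an extremal class still
has one after a fixed point is blown up. The closest negative results known
to us are the unstable polarized toric surfaces of Donaldson \cite{Don} and of
\cite{WZ}, and the toric Fano manifolds of Hwang, Sato and Yotsutani
\cite{HSY}, which have no extremal metric in the first Chern class. These
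results exclude particular classes on one manifold. Theorem~\ref{main}
excludes all classes on a family of manifolds of unbounded Picard number. It
makes no claim about blow-ups at points that are not fixed.

The proof is in Section 2. It starts from a twisted triangulation of the fan
over the faces of a cube. Twisting is a classical way to make a fan
non-projective, or even to remove all its nontrivial nef divisors (see
\cite{Oda}, \cite{FP}). We perturb the rays so that the fan is just barely
projective, and we raise the dimension with the wedge construction of
\cite{KW}. The instability comes, as in \cite{Don}, from a boundary measure
that is concentrated on a few facets. Section 3 contains two further
properties of the same varieties.

We now fix terminology. A {\it polytope} is a full-dimensional polytope in
$\R^d$ with rational normal fan. Its vertices need not be rational. Let $\mu$
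be Lebesgue measure. On a facet with primitive integral normal $n$, let
$\sigma$ be the Euclidean surface measure divided by the length of $n$.

\begin{definition}
The {\bf Donaldson functional} of a polytope $P$ is
\[
\LL_P(f)=\int_{\partial P}f\,d\sigma-\int_P fA_P\,d\mu ,
\]
where $A_P$ is the unique affine function for which $\LL_P$ vanishes on all
affine functions.
\end{definition}

The only input from K\"ahler geometry is the following known criterion.

\begin{proposition}[\cite{Cal}, \cite{Abr}, \cite{Don}]\label{crit}
If a smooth projective toric variety $Y$ has an extremal metric, then there is
a polytope $P$, whose normal fan is the fan of $Y$, such that $\LL_P(f)\ge0$
for every smooth convex function $f$ on $P$.
\end{proposition}

Indeed, by Calabi's theorem an automorphism of $Y$ makes the metric invariant
under the compact torus. Let $P$ be its moment polytope, and let $(u^{ij})$ be
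the inverse Hessian of its symplectic potential. The scalar curvature is
affine, so Abreu's formula and Donaldson's integration by parts give
$\LL_P(f)=\int_P\sum u^{ij}f_{ij}\,d\mu\ge 0$.

\begin{definition}
Let $\Delta$ be a complete fan in $\R^d$. A polytope is {\bf subordinate} to
$\Delta$ if its normal fan contains every cone of $\Delta$ of dimension less
than $d$.
\end{definition}

If $\Delta$ is the fan of $X$ and $Y$ is as in Theorem~\ref{main}, then every
moment polytope of $Y$ is subordinate to $\Delta$. We use subordination
through one consequence: if fewer than $d$ rays span a cone of $\Delta$, then
the corresponding facets of the polytope have a common point.

\section{A fan with only unstable polytopes}

Fix $d\ge3$ and put $r=d-2$. Points of $\R^d$ are written as
$(x,t)\in\R^2\times\R^r$. Let
\[
|t|=t_1+\cdots+t_r,\qquad B=\{t\in\R^r:\ t\ge0,\ |t|\le1\}.
\]
For a set $P\subset\R^2\times B$ and a face $G$ of $B$, let $P_G$ be the part
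of $P$ lying over $G$. Indices $i$ are read modulo $6$. The vectors
\[
u_0,\ldots,u_5\;=\;(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1)
\]
satisfy $u_{i-1}+u_{i+1}=u_i$, and any two of them that are not parallel form
a basis of $\Z^2$. For an integer $m\ge1$ put
\[
(z_0,\ldots,z_5)=(m,\,-m,\,m,\,-m,\,m,\,-m-1).
\]
For $h\in\R^6$ define
\[
y_i(x,t)=h_i+z_i|t|-\langle u_i,x\rangle,\qquad
W(h)=\{(x,t):\ t\in B,\ y_i\ge0\text{ for all }i\}.
\]
The combination $y_{i-1}+y_{i+1}-y_i$ does not depend on $x$. Explicitly,
\begin{equation}\label{ell}
y_{i-1}+y_{i+1}-y_i=\ell_i(|t|),\qquad
\ell_i(s)=h_{i-1}+h_{i+1}-h_i+c_is,
\end{equation}
where
\[
(c_0,\ldots,c_5)=(-3m-1,\ 3m,\ -3m,\ 3m,\ -3m-1,\ 3m+1).
\]
When all $\ell_i(|t|)$ are positive, they are the lattice lengths of the sides
of the hexagon lying over $t$. Let $a_i$ be the minimum of $\ell_i$ on
$[0,1]$. Thus $a_i=\ell_i(0)$ for odd $i$, and $a_i=\ell_i(1)$ for even $i$.

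\begin{lemma}\label{rel}
The vectors $(a_0,\ldots,a_5)$ that arise from some $h$ are exactly the
solutions of
\begin{equation}\label{lock}
a_1+a_2-a_4-a_5=1,\qquad a_3+a_2-a_0-a_5=1 .
\end{equation}
\end{lemma}

\begin{pf}
Each of $\ell_1(0)-\ell_4(0)$, $\ell_3(0)-\ell_0(0)$ and $\ell_5(0)-\ell_2(0)$
equals $D=\sum(-1)^ih_i$. Hence $a_1-a_4=a_3-a_0=D+3m+1$ and $a_5-a_2=D+3m$,
which gives \eqref{lock}. The linear part of the affine map $h\mapsto a$ is
\[
\Lambda(h)=(h_{i-1}+h_{i+1}-h_i)_i .
\]
Its kernel is the plane of vectors $(\langle u_i,x\rangle)_i$ with $x\in\R^2$.
So the image has dimension $4$, as does the solution set of \eqref{lock}.
\end{pf}

We now construct the fan. By Lemma~\ref{rel} there is a vector $h^\circ$ with
\[
a_1=a_2=a_3=\tfrac14,\qquad a_4=a_5=a_0=-\tfrac14 .
\]
Consider the fibers of $W(h^\circ)$ over the vertices $b$ of $B$.
\begin{itemize}
\item Over $b=0$ we have $\ell_i(0)>3$ for even $i$. The fiber is the triangle
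defined by the even inequalities, with two small corners cut off by
$y_1\ge0$ and $y_3\ge0$. The function $y_5$ is strictly positive on it.
\item Over $b\ne0$ we have $\ell_i(1)>3$ for odd $i$. The fiber is the
triangle defined by the odd inequalities, with one small corner cut off by
$y_2\ge0$. The functions $y_0$ and $y_4$ are strictly positive on it.
\end{itemize}
At a vertex of one of these polygons exactly $d$ inequalities are tight: the
$r$ inequalities of $B$ that are tight at $b$, and two inequalities $y_i\ge 0$
whose vectors $u_i$ form a basis of $\Z^2$. So the normal cone of $W(h^\circ)$
at each such vertex is unimodular.

Call a pair $(b,i)$ a {\it corner} if $b=0$ and $i$ is odd, or if $b$ is
another vertex of $B$ and $i$ is even. The corner is {\it cut} if
$i\in\{1,2,3\}$ and {\it uncut} if $i\in\{4,5,0\}$. An uncut corner gives the
vertex $\{t=b,\ y_{i-1}=y_{i+1}=0\}$ of $W(h^\circ)$. Let $C(b,i)$ be its
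normal cone.

Every fan can be made unimodular by star subdivisions that leave its
unimodular cones unchanged \cite[Theorem 11.1.9]{CLS}, and star subdivisions
preserve projectivity. Apply this to the normal fan of $W(h^\circ)$. Then star
subdivide each $C(b,i)$ at the sum of its generators. The result is a complete
unimodular projective fan $\Delta_m$. Let $X_m$ be its toric variety.

Let $P$ be any polytope subordinate to $\Delta_m$. Each of the $r+7$
inequalities defining $W(h^\circ)$ is tight at one of the vertices above, so
its normal is a facet normal of $P$. After a translation and a dilation, the
corresponding facet inequalities of $P$ are those of $W(h)$ for some $h$. We
then say that $P$ is {\it normalized}, and we use $y_i,\ell_i,a_i$ for this
$h$. The point of the construction is that the bounds in the next lemma depend
on neither $m$ nor $P$.

\begin{lemma}\label{rigid}
Let $P$ be a normalized polytope subordinate to $\Delta_m$. Then $|a_i|\le1$
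for all $i$. Moreover, for every corner $(b,i)$ the face $P_b$ contains a
point with $0\le y_{i-1},y_{i+1}\le1$.
\end{lemma}

\begin{pf}
Let $(b,i)$ be a cut corner. The normals of the $r$ facets over $b$ and of
$y_i=0$ span a cone of $\Delta_m$ of dimension $d-1$. So $P_b$ contains a
point with $y_i=0$. At this point \eqref{ell} gives
\begin{equation}\label{cut}
a_i=y_{i-1}+y_{i+1}\ge0 .
\end{equation}

Let $(b,i)$ be an uncut corner. Choose an edge $E$ of $B$ at $b$ along which
$|t|$ is not constant. The normals of the $r-1$ facets over $E$ and of the two
facets $y_{i\pm1}=0$ span a proper face of $C(b,i)$. This face belongs to
$\Delta_m$, so $P_E$ contains a point $p=(x,t)$ with $y_{i-1}=y_{i+1}=0$. Let
$\tau$ be the absolute value of $|t|-|b|$. By \eqref{ell},
\[
a_i+|c_i|\,\tau=\ell_i(|t|)=-y_i(p)\le0 .
\]
Therefore $a_i\le0$ and $\tau\le|a_i|$.

We have shown that $a_1,a_2,a_3,-a_4,-a_5,-a_0$ are nonnegative. By
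\eqref{lock}, each of them is at most $1$. Together with \eqref{cut}, this
proves the first claim, and the second claim for cut corners.

For an uncut corner, let $S$ be the sum of $y_{i-1}$, $y_{i+1}$ and those $r$
of the functions $t_1,\ldots,t_r,1-|t|$ that vanish at $b$. Since $C(b,i)$ was
star subdivided, $P$ has a facet inequality of the form $S\ge\varepsilon$.
Evaluating it at $p$ gives $\varepsilon\le S(p)=\tau\le1$. The normal of this
facet and the normals of the $r$ facets over $b$ span a cone of $\Delta_m$ of
dimension $d-1$. So $P_b$ contains a point with $S=\varepsilon$, and there
$y_{i-1}+y_{i+1}=\varepsilon\le1$.
\end{pf}

Next we identify the shape that Lemma~\ref{rigid} forces on $P$. Let
\[
K=\left\{(x,t):\ t\in B,\quad
\begin{array}{ll}
\langle u_i,x\rangle\le1+|t| & \text{for even } i,\\
\langle u_i,x\rangle\le2-|t| & \text{for odd } i
\end{array}\right\}.
\]
For $d=3$ this is an octahedron. If $Q$ is the triangle over $t=0$, then the
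fiber of $K$ over $t$ is $(1-|t|)Q+|t|(-Q)$. Hence, for every face $G$ of $B$,
the set $K_G$ is the convex hull of the triangles $K_b$ over the vertices $b$
of $G$.

Let $\sigma_\infty$ be the measure on $\partial K$ that equals $\sigma$ on the
$r+1$ facets lying over the facets of $B$, and is zero on the other six. Put
\[
\LL_\infty(f)=\int_{\partial K}f\,d\sigma_\infty-\int_KfA_\infty\,d\mu ,
\]
where the affine function $A_\infty$ is chosen so that $\LL_\infty$ vanishes
on affine functions. Finally, let $\phi_m(x,t)=(x/m,t)$.

\begin{proposition}\label{limit}
Let $m\to\infty$ along any sequence, and for each $m$ let $P_m$ be a polytope
subordinate to $\Delta_m$. After translating and dilating each $P_m$, the
following hold.
\begin{enumerate}
\item The polytopes $\phi_m(P_m)$ lie in $\R^2\times B$ and converge to $K$ in
the Hausdorff metric.
\item The facets of $P_m$ over the facets of $B$ carry a proportion of
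$\sigma(\partial P_m)$ that tends to $1$.
\item For every continuous $f$ on $\R^2\times B$ we have
$m^{-2}\LL_{P_m}(f\circ\phi_m)\to\LL_\infty(f)$.
\end{enumerate}
\end{proposition}

\begin{pf}
Normalize $P_m$, and let $k=(1,2,1,2,1,2)$, so that
$\Lambda(k)=(3,0,3,0,3,0)$. The $i$-th entry of $\Lambda(h)$ is $a_i$ for odd
$i$ and $a_i-c_i$ for even $i$. By Lemma~\ref{rigid}, the vector
$\Lambda(h-mk)$ is bounded independently of $m$. The kernel of $\Lambda$
corresponds to translations in $x$, so after such a translation $h=mk+O(1)$.

Put $P_m'=\phi_m(P_m)$. This polytope lies over $B$ and satisfies the other
six inequalities of $K$ up to an error $O(1/m)$. By the second part of
Lemma~\ref{rigid}, the face $(P_m')_b$ contains a point within $O(1/m)$ of
each vertex of $K_b$. Taking convex hulls, we get
\begin{equation}\label{conv}
(P_m')_G\longrightarrow K_G\qquad\text{for every face $G$ of $B$.}
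\end{equation}
The case $G=B$ is the first statement.

Push $\mu$ and $\sigma$ forward by $\phi_m$ and divide both by $m^2$. The
first becomes Lebesgue measure on $P_m'$. The second becomes a measure
$\sigma_m$ on $\partial P_m'$. On the image of a facet with primitive normal
$(v,w)\in\Z^2\times\Z^r$, it is the Euclidean surface measure divided by the
length of $(mv,w)$.

If $v\ne0$, this length is at least $m$. The surface area of $P_m'$ is
bounded, because $P_m'$ is convex and lies in a fixed ball. So the facets with
$v\ne0$ have total $\sigma_m$-measure $O(1/m)$, however many there are. A
facet with $v=0$ lies over a facet of the projection of $P_m$ to $\R^r$. This
projection is $B$, since $P_m$ has points over every vertex of $B$. On these
$r+1$ facets the density of $\sigma_m$ equals that of $\sigma_\infty$.

By \eqref{conv}, it follows that $\sigma_m\to\sigma_\infty$ weakly, and the
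second statement holds. Lebesgue measure on $P_m'$ also converges weakly to
Lebesgue measure on $K$. The affine function $A_{P_m}\circ\phi_m^{-1}$ solves
a linear system whose coefficients are moments of these measures. The limiting
system has a positive definite matrix, and its solution is $A_\infty$. Hence
$A_{P_m}\circ\phi_m^{-1}\to A_\infty$, which gives the third statement.
\end{pf}

\begin{proposition}\label{unstable}
There is a smooth convex function $f$ on $\R^2\times B$ with
$\LL_\infty(f)<0$.
\end{proposition}

\begin{pf}
Give $\R^2$ the Euclidean norm $\|\cdot\|$ in which $Q$ is equilateral with
side $1$. Its center is the origin. Rotating $x$ by $2\pi/3$ preserves $K$,
$\mu$ and $\sigma_\infty$, so $A_\infty$ depends only on $t$. Both measures
are obtained by integrating area on the fibers against a measure on $B$.
Therefore $\LL_\infty(f)$ does not change when $f$ is replaced by its average
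over each fiber.

We compute this average for the convex function $q(x,t)=12\|x\|^2$. With
$s=|t|$, the fiber is an equilateral triangle of side $1+s$ from which three
corner triangles of side $s$ have been removed. The centers of the removed
triangles have norm $1/\sqrt3$. In an equilateral triangle of side $a$, the
mean squared distance from the center is $a^2/12$. Measured in units of the
area of $Q$, the fiber thus has area
\[
V(s)=(1+s)^2-3s^2=1+2s-2s^2,
\]
and the integral of $q$ over it is
\[
(1+s)^4-3s^2(s^2+4)=3V-\tfrac12V^2-\tfrac32 .
\]
So the average of $q$ is
\[
g(s)=\psi(V(s)),\qquad \psi(V)=3-\frac V2-\frac3{2V}.
\]
For $0\le s\le1$ we have $1\le V\le\frac32$, and in this range $\psi'>0$ and
$\psi''<0$. Hence
\[
g''=\psi''(V)\,(V')^2-4\psi'(V)<0\qquad\text{on }[0,1].
\]

Suppose that $\LL_\infty$ is nonnegative on all smooth convex functions. We
regard functions of $s$ as functions on $\R^2\times B$. Then
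$\LL_\infty(g)=\LL_\infty(q)\ge0$ and $\LL_\infty(-g)\ge0$, so
$\LL_\infty(g)=0$. For each positive integer $N$, both functions
$-g\pm\delta s^N$ are convex when $\delta>0$ is small. It follows that
$\LL_\infty(s^N)=0$ for all $N$. But by dominated convergence,
$\LL_\infty(s^N)$ tends to the $\sigma_\infty$-measure of the facet $|t|=1$,
which is positive. This is a contradiction.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $f$ be the function of Proposition~\ref{unstable}. We claim that for all
sufficiently large $m$,
\begin{equation}\label{neg}
\text{every $P$ subordinate to $\Delta_m$ has $\LL_P(F)<0$ for some smooth
convex $F$.}
\end{equation}
Otherwise, for infinitely many $m$ there is a subordinate polytope $P_m$ whose
functional is nonnegative on smooth convex functions. Translations and
dilations preserve this property. Since $f\circ\phi_m$ is convex,
Proposition~\ref{limit} gives $\LL_\infty(f)\ge0$, which is false.

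Take $X=X_m$ with $m$ as in \eqref{neg}. If $Y$ contains $X\setminus X^T$,
then every polytope whose normal fan is the fan of $Y$ is subordinate to
$\Delta_m$. By Proposition~\ref{crit}, $Y$ has no extremal metric. Finally, an
iterated blow-up of $X$ at fixed points is an isomorphism over
$X\setminus X^T$, so it is such a variety $Y$.
\end{pf}

\begin{remark}\rm
Statement \eqref{neg} does not require $P$ to be smooth, and $F$ can be
approximated uniformly by rational piecewise linear convex functions. So every
normal projective toric variety containing $X\setminus X^T$ is K-unstable
relative to the torus, for every polarization. In particular, weighted
blow-ups at fixed points do not help either.
\end{remark}

\section{Connections to slope stability and intersection numbers}

In this section $Y$ is any smooth projective toric variety containing
$X_m\setminus X_m^T$ as an invariant open subset. The existence of a
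polarization for which the tangent bundle of a toric variety is slope stable
was studied by Hering, Nill and S\"u\ss\ \cite{HNS}. Blowing up fixed points
does not always produce such a polarization.

\begin{theorem}
Let $d\ge3$ and $\varepsilon>0$. If $m$ is sufficiently large, then the
tangent bundle $T_Y$ of every such $Y$ has a subsheaf $\mathcal F$ of rank
$d-2$ with
\[
c_1(\mathcal F)\cdot\alpha^{d-1}>(1-\varepsilon)\,c_1(T_Y)\cdot\alpha^{d-1}>0
\]
for every K\"ahler class $\alpha$. In particular, for large $m$ the bundle
$T_Y$ is slope unstable with respect to every K\"ahler class.
\end{theorem}

\begin{pf}
We use two standard facts (see \cite{HNS}). First, let $\mathcal F$ be the
saturated subsheaf of $T_Y$ generated by a subspace $U$ of the Lie algebra of
the torus. It has rank $\dim U$, and $c_1(\mathcal F)$ is the sum of the
invariant prime divisors whose rays lie in $U$. Second, the degree of an
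invariant prime divisor with respect to $\alpha$ is a fixed positive multiple
of the $\sigma$-measure of the corresponding facet of the moment polytope.

Let $U$ be spanned by the last $r$ coordinate vectors. The ratio of the
degrees of $\mathcal F$ and $T_Y$ is then the proportion in part 2 of
Proposition~\ref{limit}. That proposition applies to every choice of the
polytopes $P_m$, so the ratio tends to $1$ uniformly in $Y$ and $\alpha$. Once
it exceeds $(d-2)/d$, the sheaf $\mathcal F$ destabilizes $T_Y$.
\end{pf}

For K\"ahler classes $\alpha$ and $\beta$, the Khovanskii--Teissier inequality
states that $(\alpha^{d-1}\beta)^d\ge(\alpha^d)^{d-1}\beta^d$. Equality holds
only for proportional classes. On our varieties the inequality is almost an
equality on the whole K\"ahler cone, although the dimension of that cone is
unbounded.

\begin{theorem}
Let $d\ge3$ and $\varepsilon>0$. If $m$ is sufficiently large, then any two
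K\"ahler classes $\alpha,\beta$ on any such $Y$ satisfy
\[
(\alpha^{d-1}\beta)^d\le(1+\varepsilon)\,(\alpha^d)^{d-1}\beta^d .
\]
\end{theorem}

\begin{pf}
Up to a common constant, the intersection numbers are mixed volumes of the two
moment polytopes. The ratio
$(\alpha^{d-1}\beta)^d/\bigl((\alpha^d)^{d-1}\beta^d\bigr)$ is unchanged when
either polytope is translated or dilated, and when $\phi_m$ is applied to
both. If the statement failed for infinitely many $m$, then part 1 of
Proposition~\ref{limit} would give two sequences of polytopes, both converging
to $K$, for which this ratio exceeds $1+\varepsilon$. This contradicts the
continuity of mixed volumes.
\end{pf}

\end{document}
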